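\documentclass[titlepage,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\step}[1]{\paragraph{\textmd{\emph{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Derivative loss for Kirchhoff equations through an upper envelope of resonant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the abstract Kirchhoff equation
$$u''+m\left(|A^{1/2}u|^{2}\right)Au=0,$$
where the nonlinearity $m$ has a prescribed continuity modulus.

Ghisi and Gobbino proved that a solution can lose derivatives instantaneously when its initial data fall short of the regularity required by the local existence theory.

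We give a short self-contained proof of their result. The coefficient of the underlying linear equation is the supremum of a sequence of explicit functions, so that no gluing is needed. One formula and one energy lemma cover both the strictly hyperbolic and the weakly hyperbolic case.

\vspace{1cm}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L72, 35L80, 35L90.
\end{abstract}

\section{Introduction}

The subject of this paper is the Kirchhoff equation
$$u_{tt}-m\left(\int_{\Omega}|\nabla u|^{2}\,dx\right)\Delta u=0,$$
which we write in the abstract form
\begin{equation}
u''(t)+m\left(|A^{1/2}u(t)|^{2}\right)Au(t)=0.
\label{eq:k}
\end{equation}
Here $m:[0,+\infty)\to[0,+\infty)$ is continuous, and $A$ is a nonnegative self-adjoint operator on a real Hilbert space $H$. The equation is strictly hyperbolic if $\inf m>0$, and weakly hyperbolic in general. Regularity is measured in the phase spaces $V_{\beta}:=D(A^{(\beta+1)/2})\times D(A^{\beta/2})$.

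The following results form the background of our work.
\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\item \emph{The two classical cases}. For a locally Lipschitz $m$ with $\inf m>0$, the problem is locally well posed in $V_{\beta}$ when $\beta\geq 1/2$ (\textsc{A.~Arosio} and \textsc{S.~Panizzi}~\cite{ap}). For a merely continuous $m$, existence holds with analytic data (see \textsc{A.~Arosio} and \textsc{S.~Spagnolo}~\cite{as}).

\item \emph{Intermediate continuity moduli}. \textsc{F.~Hirosawa}~\cite{hirosawa} obtained local solutions in Gevrey-type spaces determined by the continuity modulus of $m$.

\item \emph{Counterexamples}. \textsc{M.~Ghisi} and \textsc{M.~Gobbino}~\cite{gg} showed that the spaces in (B) are optimal for the propagation of regularity. With slightly less regular data a solution can drop at once to a finite Sobolev regularity, while remaining continuous in $V_{1/2}$.
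\end{enumerate}

Our aim is a simple proof of (C). The heart of the matter is the linear equation
\begin{equation}
v''(t)+c(t)Av(t)=0,
\label{eq:lin}
\end{equation}
for which two ways of producing counterexamples have been developed.
\begin{itemize}
\item \emph{Gluing}. This method is due to \textsc{F.~Colombini}, \textsc{E.~De~Giorgi} and \textsc{S.~Spagnolo}~\cite{dgcs}, and was adapted to degenerate equations in~\cite{cs,cjs}. The proof in~\cite{gg}, which is the only proof of (C) that we know of, is of this kind. It involves seven sequences, integrality conditions at the junctions, a criterion for the continuity modulus of the glued function, and energy estimates in four time regions. The parameters are then chosen twice, once for each type of hyperbolicity.

\item \emph{Baire category}. For strictly hyperbolic equations, Ghisi and Gobbino later replaced the iteration by a category argument~\cite{gg:residual,gg:critical,gg:optimal}. One needs a complete space of coefficients, a dense subclass, and resonant approximations of each element of that subclass. The resulting upper and lower energy bounds at frequency $\lambda$ agree up to a constant factor in the exponent (see \cite[Theorem~2.3]{gg:optimal}). This is not enough by itself for (C), where the solution has to stay in $V_{1/2}$, and in the strictly hyperbolic case has to leave every $V_{\beta}$ with $\beta>1/2$.
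\end{itemize}

Our proof uses neither gluing nor category. We set
$$c(t):=\nu+\sup_{k\geq 1}q_{k}(t),$$
with $\nu=1$ in the strictly hyperbolic case and $\nu=0$ in the weakly hyperbolic case. Each $q_{k}\geq 0$ starts from zero, rises linearly, oscillates in resonance with one eigenvalue up to a time $\tau_{k}$, and then stays constant. The simplification rests on three observations.
\begin{itemize}
\item A supremum inherits the common continuity modulus of its terms. Unlike a sum, it also ignores the smaller terms, so that each resonance remains exact. No phases or values have to be matched.

\item A supremum also inherits the one-sided inequality $q'\geq -Kq$. This single inequality controls the energy of the $k$-th component from above and from below for all $t\geq\tau_{k}$, even if $c(\tau_{k})$ is very small.

\item The two types of hyperbolicity differ only in the value of $\nu$ in the equation $\lambda^{2}h^{2}(\nu+\omega(h))=1$. Here $\omega$ is the continuity modulus, and the equation determines the time scale $h$ that resonates with the frequency $\lambda$.
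\end{itemize}

Several ingredients are borrowed. The explicit resonant solution, and the idea of amplifying one frequency in each of a sequence of time intervals, come from~\cite{dgcs}. Oscillations around a small level go back to~\cite{cs,cjs}. The energies are the classical ones, as in~\cite{gg}. One-sided conditions on $c'$ are familiar from the work of \textsc{O.~A.~Oleinik}~\cite{oleinik}; see also~\cite{ggr} for recent estimates with a monotone degenerate factor. Envelopes of functions with a common modulus appear in the extension theorem of \textsc{E.~J.~McShane}~\cite{mcshane}. The final passage from (\ref{eq:lin}) to (\ref{eq:k}) is the one of~\cite{gg}. Everything we use is proved below.

Section~\ref{sec:prelim} fixes the notation, section~\ref{sec:statements} contains the statements, and section~\ref{sec:proofs} contains the whole proof.

\section{Preliminaries}\label{sec:prelim}

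\paragraph{Continuity moduli}

Throughout the paper $\omega:[0,+\infty)\to[0,+\infty)$ has the following properties.
\begin{itemize}
\item[($\omega$1)] It is continuous, increasing and subadditive, and $\omega(0)=0$.
\item[($\omega$2)] The ratio $\sigma/\omega(\sigma)$ is nondecreasing for $\sigma>0$.
\end{itemize}
We call $f$ \emph{$\omega$-continuous}, with constant $L$, if $|f(a)-f(b)|\leq L\,\omega(|a-b|)$ for all $a$ and $b$ in its domain. Using ($\omega$2) when $\sigma\leq h$, and monotonicity when $\sigma\geq h$, we get
\begin{equation}
\omega(h)\min\left\{1,\frac{\sigma}{h}\right\}\leq\omega(\sigma)
\qquad\forall h>0,\ \forall\sigma\geq 0.
\label{est:omega}
\end{equation}

\paragraph{Functional spaces}

We suppose that $H$ contains an orthonormal sequence $\{e_{n}\}_{n\geq 1}$, possibly not complete, with
$$Ae_{n}=\lambda_{n}^{2}e_{n},\qquad 0<\lambda_{1}<\lambda_{2}<\cdots,\qquad\lambda_{n}\to+\infty.$$
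All the vectors that we construct have the form $x=\sum x_{n}e_{n}$. For such a vector $|A^{\beta}x|^{2}=\sum\lambda_{n}^{4\beta}x_{n}^{2}$, the value $+\infty$ meaning that $x\notin D(A^{\beta})$. Given any function $\varphi:[0,+\infty)\to[1,+\infty)$ and any $r>0$, the generalized Gevrey space $\G_{\varphi,r,\beta}(A)$ is described by
$$x\in\G_{\varphi,r,\beta}(A)
\quad\Longleftrightarrow\quad
\sum_{n=1}^{\infty}\lambda_{n}^{4\beta}x_{n}^{2}\exp\left(r\varphi(\lambda_{n})\right)<+\infty.$$

Solutions are continuous in $V_{1/2}$, and the equations are understood in the usual weak sense. For vectors as above this means that they hold for each component.

\paragraph{Hirosawa's results}

We recall these results only to put our assumptions in context (see~\cite{hirosawa}, and \cite[Section~2]{gg} for the abstract version). Let $m$ be $\omega$-continuous, and let the data belong to $\G_{\varphi,r,3/4}(A)\times\G_{\varphi,r,1/4}(A)$. Then there is a local solution that stays in the same scale of spaces, with $r$ decreasing in time, provided that the ratio in (\ref{hp:sh}) below (strictly hyperbolic case) or in (\ref{hp:wh}) below (weakly hyperbolic case) is bounded at infinity.

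\section{Statements of counterexamples}\label{sec:statements}

Let $A$, $\omega$ and $\varphi$ be as in section~\ref{sec:prelim}. The next two results are Theorems~3.1 and~3.4 of~\cite{gg}.

\begin{thm}[Strictly hyperbolic case]\label{thm:sh}
Suppose that
\begin{equation}
\lim_{\sigma\to+\infty}\frac{\sigma\,\omega(1/\sigma)}{\varphi(\sigma)}=+\infty.
\label{hp:sh}
\end{equation}
Then one can find $m:[0,+\infty)\to[1/2,3/2]$, $T_{0}>0$ and $u:[0,T_{0}]\to H$ with the following properties:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item the function $m$ is $\omega$-continuous;
\item the pair $(u(0),u'(0))$ lies in $\G_{\varphi,r,3/4}(A)\times\G_{\varphi,r,1/4}(A)$ for all $r>0$;
\item $u$ solves (\ref{eq:k}) and belongs to $C^{0}([0,T_{0}];D(A^{3/4}))\cap C^{1}([0,T_{0}];D(A^{1/4}))$;
\item $(u(t),u'(t))\notin V_{\beta}$ whenever $0<t\leq T_{0}$ and $\beta>1/2$.
\end{enumerate}
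\end{thm}

\begin{thm}[Weakly hyperbolic case]\label{thm:wh}
Suppose that
\begin{equation}
\lim_{\sigma\to+\infty}\frac{\sigma}{\varphi\left(\sigma/\sqrt{\omega(1/\sigma)}\right)}=+\infty.
\label{hp:wh}
\end{equation}
Then one can find $m:[0,+\infty)\to[0,3/2]$, $T_{0}>0$ and $u:[0,T_{0}]\to H$ that satisfy (i), (ii), (iii) of Theorem~\ref{thm:sh}, together with
\begin{enumerate}
\item[(iv)] $(u(t),u'(t))\notin V_{\beta}$ whenever $0<t\leq T_{0}$ and $\beta>5/6$;
\item[(v)] along a suitable sequence $\tau_{k}\to 0^{+}$, we have $|A^{(\beta+1)/2}u(\tau_{k})|\to+\infty$ for all $\beta>1/2$.
\end{enumerate}
\end{thm}

\begin{rmk}
In~\cite{gg}, conclusion (iv) of Theorem~\ref{thm:wh} is stated for $\beta\geq 1$. The wider range comes from the elementary bound (\ref{est:delta}), which could also be inserted in the original argument.
\end{rmk}

Both theorems are consequences of one statement about the linear equation.

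\begin{prop}[Linear counterexample]\label{prop:lin}
Suppose either that (\ref{hp:sh}) holds and $(\nu,\beta_{*})=(1,1/2)$, or that (\ref{hp:wh}) holds and $(\nu,\beta_{*})=(0,5/6)$.

Then one can find $c:[0,1]\to[\nu,3/2]$, and a function $v$ on $[0,1]$ with values in the closed span of $\{e_{n}\}_{n\geq 2}$, such that
\begin{enumerate}
\renewcommand{\labelenumi}{(L-\arabic{enumi})}
\item $c$ is $\omega$-continuous;
\item $(v(0),v'(0))$ lies in $\G_{\varphi,r,3/4}(A)\times\G_{\varphi,r,1/4}(A)$ for all $r>0$;
\item $v$ solves (\ref{eq:lin}) and belongs to $C^{0}([0,1];D(A^{3/4}))\cap C^{1}([0,1];D(A^{1/4}))$;
\item $(v(t),v'(t))\notin V_{\beta}$ whenever $0<t\leq 1$ and $\beta>\beta_{*}$;
\item along a suitable sequence $\tau_{k}\to 0^{+}$, we have $|A^{(\beta+1)/2}v(\tau_{k})|\to+\infty$ for all $\beta>1/2$.
\end{enumerate}
\end{prop}

\section{Proofs}\label{sec:proofs}

We build $c(t)$ and estimate the components of the solution in section~\ref{sec:construction}. We sum the components in section~\ref{sec:lin}, and we pass to the nonlinear equation in section~\ref{sec:k}.

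\subsection{General construction}\label{sec:construction}

\step{Ingredients}

The first ingredient is the resonant solution of~\cite{dgcs}, up to a translation. For $0<\ep\leq 1/6$ and $s\in\re$ we set
$$g_{\ep}(s):=\frac{\ep s}{2}+\frac{\ep\sin 2s}{4},\qquad
w_{\ep}(s):=e^{g_{\ep}(s)}\cos s,\qquad
p_{\ep}(s):=\frac{\sin 2s}{3}-\frac{\ep\cos^{4}s}{6}.$$
Since $g_{\ep}'=\ep\cos^{2}s$, we have $w_{\ep}'=e^{g_{\ep}}(\ep\cos^{3}s-\sin s)$. A second differentiation gives
\begin{equation}
w_{\ep}''+(1+6\ep p_{\ep})w_{\ep}=0,\qquad w_{\ep}(0)=1,\qquad w_{\ep}'(0)=\ep.
\label{eq:w}
\end{equation}
The same formulas show that
\begin{equation}
|p_{\ep}|\leq\frac12,\qquad|p_{\ep}'|\leq 1,\qquad
w_{\ep}^{2}+(w_{\ep}')^{2}\leq(1+\ep)^{2}e^{2g_{\ep}}\leq 2e^{\ep s}.
\label{est:w}
\end{equation}

The second ingredient is the resonant time scale. The function $h\mapsto h^{2}(\nu+\omega(h))$ is an increasing bijection of $(0,+\infty)$ onto itself. Hence each $\lambda>0$ determines positive numbers $h$, $\delta$, $\ep$ through
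\begin{equation}
\lambda^{2}h^{2}\delta=1,\qquad\delta=\nu+\omega(h),\qquad\ep=\frac{\omega(h)}{6\delta}\leq\frac16,
\label{defn:h}
\end{equation}
and $h\to 0$ as $\lambda\to+\infty$. In both cases of Proposition~\ref{prop:lin} we have
\begin{equation}
\lim_{\lambda\to+\infty}\frac{\ep}{h\,\varphi(\lambda)}=+\infty.
\label{lim:rate}
\end{equation}
Indeed, if $\nu=1$, then $\delta\to 1$ and $h\leq 1/\lambda$. Thus $\omega(h)/h\geq\lambda\,\omega(1/\lambda)$ by ($\omega$2), and (\ref{hp:sh}) applies. If $\nu=0$, then $\ep=1/6$ and $\lambda=\sigma/\sqrt{\omega(1/\sigma)}$ with $\sigma=1/h$, and (\ref{hp:wh}) applies.

\step{Choice of the frequencies}

We fix $h_{0}\in(0,1]$ with $\omega(h_{0})\leq 1$, and proceed by recursion on $k\geq 1$. Given $h_{k-1}$, we set
$$\tau_{k}:=h_{k-1},\qquad M_{k}:=\exp(2/\tau_{k}).$$
Then we pick $\eta_{k}\in\{\lambda_{n}:n\geq 2\}$ so large that the numbers $h_{k}$, $\delta_{k}$, $\ep_{k}$ given by (\ref{defn:h}) with $\lambda=\eta_{k}$ satisfy
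\begin{equation}
\omega(h_{k})\leq\frac{\omega(h_{k-1})}{3},\qquad
\frac{\ep_{k}\tau_{k}}{h_{k}}\geq k\,\varphi(\eta_{k}),\qquad
\eta_{k}\geq M_{k}^{k}.
\label{defn:eta}
\end{equation}
This is possible because of (\ref{lim:rate}). The first inequality and ($\omega$2) yield $3h_{k}\leq h_{k-1}=\tau_{k}$. In particular the $\eta_{k}$ are increasing and unbounded, $\tau_{k}\to 0$, and $\sum 1/M_{k}<+\infty$.

\step{Definition and properties of $c(t)$}

For $t\in[0,1]$ we set $c(t):=\nu+\sup_{k\geq 1}q_{k}(t)$, where
\begin{equation}
q_{k}(t):=\omega(h_{k})\min\left\{\left(\frac{t}{h_{k}}-1\right)^{+},\
1+p_{\ep_{k}}\left(\frac{\min\{t-\tau_{k},0\}}{h_{k}}\right)\right\}.
\label{defn:q}
\end{equation}

\begin{lemma}\label{lemma:c}
The function $c$ is $\omega$-continuous and takes its values in $[\nu,3/2]$. For every $k\geq 1$ it has the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
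\item In $[0,\tau_{k}]$ we have $0\leq c\leq 2\delta_{k}$.
\item In $[3h_{k},\tau_{k}]$ we have $c(t)=\delta_{k}\left[1+6\ep_{k}\,p_{\ep_{k}}((t-\tau_{k})/h_{k})\right]$.
\item In $[\tau_{k},1]$ it is positive and Lipschitz, and $c'\geq-(2/\tau_{k})c$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Both entries of the minimum in (\ref{defn:q}) have Lipschitz constant at most $1/h_{k}$, and the second one lies in $[1/2,3/2]$. Hence $0\leq q_{k}\leq\frac32\omega(h_{k})\leq\frac12$, and by (\ref{est:omega})
$$|q_{k}(t)-q_{k}(s)|\leq\frac32\,\omega(h_{k})\min\left\{1,\frac{|t-s|}{h_{k}}\right\}\leq\frac32\,\omega(|t-s|).$$
These bounds pass to the supremum, which proves the first assertion.

In $[0,\tau_{k}]$ we have $q_{j}=0$ for $j<k$, because $\tau_{k}\leq h_{j}$. For $j>k$ we have $q_{j}\leq\frac32\omega(h_{j})\leq\frac12\omega(h_{k})$. This gives (1). For $t\geq 3h_{k}$ the minimum in (\ref{defn:q}) is the second entry, so that $q_{k}\geq\frac12\omega(h_{k})$. Thus $c=\nu+q_{k}$ in $[3h_{k},\tau_{k}]$, which is (2) because $\omega(h_{k})=6\ep_{k}\delta_{k}$.

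In $[\tau_{k},1]$ the functions $q_{j}$ with $j\geq k$ are constant, and $q_{k}>0$. So $c$ is positive and Lipschitz there. For $j<k$, each entry $f$ of the minimum defining $q_{j}$ satisfies $f'\geq-(2/h_{j})f\geq-(2/\tau_{k})f$ almost everywhere. Therefore all the functions $e^{2t/\tau_{k}}q_{j}(t)$, $j\geq 1$, are nondecreasing in $[\tau_{k},1]$. The same is then true of $e^{2t/\tau_{k}}c(t)$, and (3) follows.
\end{proof}

\step{Definition and properties of $v_{k}(t)$}

We define $v_{k}:[0,1]\to\re$ by prescribing its data at the end of the resonance:
$$v_{k}''+\eta_{k}^{2}c(t)v_{k}=0,\qquad v_{k}(\tau_{k})=1,\qquad v_{k}'(\tau_{k})=\ep_{k}/h_{k}.$$
Its energy is $E_{k}:=(v_{k}')^{2}+\eta_{k}^{2}v_{k}^{2}$.

\begin{lemma}\label{lemma:E}
With $C:=4e^{4}$, for every $k\geq 1$ we have
\begin{equation}
E_{k}(0)\leq C\eta_{k}^{2}e^{-k\varphi(\eta_{k})},\qquad
\max_{[0,1]}E_{k}\leq CM_{k}\eta_{k}^{2},\qquad
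\min_{[\tau_{k},1]}E_{k}\geq\frac{2\delta_{k}\eta_{k}^{2}}{3M_{k}}.
\label{est:E}
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$, and recall that $\eta^{2}h^{2}\delta=1$.

\emph{Case 1: $t\in[0,\tau]$.} Let $G:=v^{2}+h^{2}(v')^{2}$. Since $\delta\leq 2$, we have $E\leq 2\eta^{2}G$. In $[3h,\tau]$, statement (2) of Lemma~\ref{lemma:c} and (\ref{eq:w}) show that $v(t)=w_{\ep}((t-\tau)/h)$. Hence $G(t)\leq 2e^{\ep(t-\tau)/h}$ by (\ref{est:w}). In $[0,3h]$, statement (1) gives
$$|G'|=2\left|1-\frac{c}{\delta}\right||vv'|\leq\frac{G}{h},$$
so that $G(t)\leq e^{3}G(3h)\leq 2e^{4}e^{-\ep\tau/h}$. Altogether
$$E(t)\leq C\eta^{2}e^{\ep(t-\tau)/h}\qquad\forall t\in[0,\tau].$$
This proves the second estimate in $[0,\tau]$. Together with (\ref{defn:eta}), it also proves the first one.

\emph{Case 2: $t\in[\tau,1]$.} Let $F:=(v')^{2}+\eta^{2}cv^{2}$. By statement (3), both $F$ and $F/c$ are Lipschitz, and almost everywhere
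$$F'=\eta^{2}c'v^{2}\geq-\frac{2}{\tau}F,\qquad
\left(\frac{F}{c}\right)'=-\frac{c'}{c^{2}}(v')^{2}\leq\frac{2}{\tau}\cdot\frac{F}{c}.$$
By statement (2) we have $c(\tau)=\delta(1-\ep^{2})$. Hence $F(\tau)=\delta\eta^{2}$ and $F(\tau)/c(\tau)\leq 2\eta^{2}$. Integrating, and using that $c\leq 3/2$, we conclude that
$$\frac{2\delta\eta^{2}}{3M}\leq\frac23F(t)\leq E(t)\leq\frac32\cdot\frac{F(t)}{c(t)}\leq 3M\eta^{2}.$$
This proves the remaining estimates.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lin}}\label{sec:lin}

Conclusion (L-1) is part of Lemma~\ref{lemma:c}. We choose indices $n_{k}\geq 2$ with $\eta_{k}=\lambda_{n_{k}}$, and set
$$v(t):=\sum_{k=1}^{\infty}a_{k}v_{k}(t)e_{n_{k}},\qquad a_{k}:=\frac{1}{M_{k}\,\eta_{k}^{3/2}}.$$

\step{Conclusions (L-2) and (L-3)}

The first two estimates in (\ref{est:E}) give, for every $r>0$,
\begin{gather*}
\sum_{k=1}^{\infty}a_{k}^{2}\eta_{k}E_{k}(0)e^{r\varphi(\eta_{k})}
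\leq C\sum_{k=1}^{\infty}\frac{e^{(r-k)\varphi(\eta_{k})}}{M_{k}^{2}}<+\infty,\\
\sum_{k=1}^{\infty}a_{k}^{2}\eta_{k}\max_{[0,1]}E_{k}\leq C\sum_{k=1}^{\infty}\frac{1}{M_{k}}<+\infty.
\end{gather*}
By the second line, the series for $v$ converges uniformly in $D(A^{3/4})$, and the differentiated series converges uniformly in $D(A^{1/4})$. Each term solves (\ref{eq:lin}), so (L-3) holds. The first line is (L-2).

\step{Conclusions (L-4) and (L-5)}

Let $t\in(0,1]$. If $(v(t),v'(t))\in V_{\beta}$, then the series $\sum a_{k}^{2}\eta_{k}^{2\beta}E_{k}(t)$ converges. For large $k$ we have $\tau_{k}\leq t$. The third estimate in (\ref{est:E}) and the inequality $M_{k}\leq\eta_{k}^{1/k}$ then give
$$a_{k}^{2}\eta_{k}^{2\beta}E_{k}(t)\geq\frac23\,\delta_{k}\,\eta_{k}^{2\beta-1-3/k}.$$
If $\nu=1$, then $\delta_{k}\geq 1$. If $\nu=0$, then (\ref{est:omega}) yields $\delta_{k}=\omega(h_{k})\geq\omega(1)h_{k}=\omega(1)/(\eta_{k}\sqrt{\delta_{k}})$, that is,
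\begin{equation}
\delta_{k}\geq\left(\omega(1)/\eta_{k}\right)^{2/3}.
\label{est:delta}
\end{equation}
In both cases the terms of the series tend to $+\infty$ when $\beta>\beta_{*}$, which proves (L-4).

Finally, since $v_{k}(\tau_{k})=1$, we have
$$|A^{(\beta+1)/2}v(\tau_{k})|^{2}\geq a_{k}^{2}\eta_{k}^{2\beta+2}\geq\eta_{k}^{2\beta-1-2/k},$$
which proves (L-5).\qed

\subsection{Proof of Theorem~\ref{thm:sh} and Theorem~\ref{thm:wh}}\label{sec:k}

As in~\cite[Section~4.4]{gg}, we add one large component in order to make $|A^{1/2}u|^{2}$ increasing. We take $c$ and $v$ from Proposition~\ref{prop:lin}, and set $u(t):=z(t)e_{1}+v(t)$, where
$$z''+\lambda_{1}^{2}c(t)z=0,\qquad z(0)=z'(0)=N.$$
Since $v(t)$ is orthogonal to $e_{1}$, the function $u$ also satisfies (L-2) through (L-5). By (L-3), the function $\psi(t):=|A^{1/2}u(t)|^{2}$ is of class $C^{1}$, and
$$\psi'(0)=2\lambda_{1}^{2}N^{2}+2\langle A^{3/4}v(0),A^{1/4}v'(0)\rangle.$$
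We fix $N$ so large that $\psi'(0)>1$, and then $T_{0}\in(0,1]$ such that $\psi'\geq 1$ in $[0,T_{0}]$.

Let $\theta:[0,+\infty)\to[0,T_{0}]$ be the inverse of $\psi|_{[0,T_{0}]}$, extended by $0$ to the left of $\psi(0)$ and by $T_{0}$ to the right of $\psi(T_{0})$. Its Lipschitz constant is at most $1$. Therefore $m:=c\circ\theta$ is $\omega$-continuous, with values in $[\nu,3/2]$, and
$$m\left(|A^{1/2}u(t)|^{2}\right)=c(t)\qquad\forall t\in[0,T_{0}].$$
Thus $u$ solves (\ref{eq:k}) in $[0,T_{0}]$. After discarding the finitely many $\tau_{k}$ that exceed $T_{0}$, we obtain Theorem~\ref{thm:sh} for $\nu=1$ and Theorem~\ref{thm:wh} for $\nu=0$.\qed

\end{document}
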